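\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\widehat{\mathbb E}}
\newcommand{\cE}{\widehat{\mathcal E}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\V}{\mathbb V}
\newcommand{\tV}{\widetilde{\mathbb V}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Short proofs of the convergence theorems for sums of independent
random variables under sub-linear expectations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a series of independent random variables, L\'evy's theorem identifies
convergence in distribution, convergence in probability and almost sure
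convergence. L.-X. Zhang extended this theorem to sub-linear expectations,
together with the necessary and sufficient conditions in the three series
theorem and in the central limit theorem. We give short proofs of all these
results under the original hypotheses. The main tool is a convex subset of the
unit disc which takes the place of the characteristic function. It reduces the
passage from convergence in distribution to convergence in capacity, and the
necessity of the mean and variance conditions in the central limit theorem, to
the summation of a geometric progression. The sufficient part of the central
limit theorem is also proved directly.
\end{abstract}

\section{Introduction and notation}\label{sec1}

Let $S_n$ be the partial sums of a sequence of independent random variables. On
a probability space, characteristic functions lead quickly from the limit
distribution of $S_n$, or of $S_n/\sqrt n$, back to information on the
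summands. Under Peng's sub-linear expectations \cite{Peng08,Peng10},
characteristic functions in the usual sense are not available. Nevertheless,
Zhang \cite{Zhang19} proved the equivalence of the modes of convergence of
$S_n$, the converse of the three series theorem of Xu and Zhang \cite{XuZhang},
and necessary and sufficient conditions for Peng's central limit theorem. These
are Theorems \ref{th1}--\ref{th3} and \ref{thclt} below, numbered as in
\cite{Zhang19}.

The proofs in \cite{Zhang19} rest on a L\'evy inequality and two converse
Kolmogorov inequalities. For the series they also use a weak compactness
theorem, the stability of independence under weak limits, an analysis of the
equation $X+Y\overset d=X$ through infinitely many independent copies,
symmetrization, and a moment inequality. The sufficient part of the central
limit theorem is deduced from a limit theorem for triangular arrays, which is
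quoted. The later extension to random vectors \cite{ZhangFCLT} relies on
\cite{Zhang19} for the necessity of the moment conditions.

Of these tools we keep only an inequality of L\'evy type. Our observation is
that the possible values of ``the mean of $e^{iX}$'' form a set $K(X)$ in the
plane, that $K(X)K(Y)\subset K(X+Y)$ for independent summands, and that this
inclusion is enough to run the classical Fourier arguments. Convex sets defined
in this way from the sub-linear expectation of a random vector are studied by
Molchanov and Turin \cite{MT}, and Fourier test functions are used in
\cite{Amb} to detect distributional uncertainty. The inclusion is a planar
analogue of the fact that a product of dominated probability laws is dominated;
see Zhang \cite[Proposition 2.1(d)]{ZhangSLLN}, where strong laws and series
are studied without continuity of the capacity. The planar version requires
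neither tightness nor the construction of a measure.

For the sufficient part of the central limit theorem we combine Trotter's
operator form \cite{Trotter} of Lindeberg's method with an idea of Krylov
\cite{Krylov}: mollifying a value function gives a smooth supersolution. See
also Blessing and Kupper \cite{BK}, who compare convex semigroups by
mollification. As we compare two discrete iterations, one argument gives both
bounds, and no regularity in time is needed.

Section \ref{sec2} contains the tools, Section \ref{sec3} treats the series,
and Section \ref{sec4} treats the central limit theorem. The last two sections
do not depend on each other. A final remark disproves a conjecture made in
\cite{Zhang19}. We now fix the framework, which is that of \cite{Zhang19}.

Let $\mathscr H$ be a linear space of real measurable functions on
$(\Omega,\mathcal F)$. It is assumed to contain $\varphi(X_1,\dots,X_n)$
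whenever $X_1,\dots,X_n\in\mathscr H$ and $\varphi\in C_{l,Lip}$, that is,
$\varphi$ has a local Lipschitz constant of polynomial growth. We write $C_b$,
$C_{b,Lip}$ and $C_b^1$ for the bounded functions which are, respectively,
continuous, Lipschitz, and continuously differentiable with bounded derivative.
The supremum norm is $\|\cdot\|$, and $X^{(c)}=(-c)\vee(X\wedge c)$.

\begin{definition}
A sub-linear expectation is a map $\E:\mathscr H\to[-\infty,\infty]$ which is
monotone, preserves constants, is positively homogeneous, and satisfies
$\E[X+Y]\le\E[X]+\E[Y]$ whenever the right side is defined. We put
$\cE[X]=-\E[-X]$.
\end{definition}

The formula $\E[Z]=\inf\{\E[Y]:Z\le Y\in\mathscr H\}$ extends $\E$, with the
same four properties, to all bounded functions. For these,
$|\E[Z]-\E[Z']|\le\E[|Z-Z'|]$. The capacity $\V(A)=\E[I_A]$, $A\in\mathcal F$,
is monotone and finitely sub-additive. It is called {\em continuous} if
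$\V(A_n)\to\V(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$. A random
variable $X$ is {\em tight} if $\V(|X|>x)\to0$ as $x\to\infty$. A limit in
distribution may be defined on another space, whose expectation and capacity
are denoted by $\tE$ and $\tV$.

\begin{definition}
We write $X\overset d=Y$ if $\varphi(X)$ and $\varphi(Y)$ have the same
expectation for all $\varphi\in C_{b,Lip}$. A random vector $Y$ is independent
of a random vector $X$ if
$$\E[\varphi(X,Y)]=\E\big[\E[\varphi(x,Y)]|_{x=X}\big],\qquad
\varphi\in C_{b,Lip}.$$
A sequence $\{X_n\}\subset\mathscr H$ is independent if each $X_{n+1}$ is
independent of $(X_1,\dots,X_n)$.
\end{definition}

Throughout, $\{X_n;n\ge1\}$ is an independent sequence, $S_n=X_1+\dots+X_n$ and
$S_0=0$. Integrating out $X_n,X_{n-1},\dots,X_{m+1}$ in turn shows that
$S_n-S_m$ is independent of $(X_1,\dots,X_m)$. We fix $g\in C_b^1$ with
$$I\{|x|\ge2\}\le g(x)\le I\{|x|>1\}.$$
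If $\E[\varphi(W_n)]\to\tE[\varphi(W)]$ for all $\varphi\in C_b^1$, the choice
$\varphi(x)=g(x/a)$ gives
\begin{equation}\label{tail}
\limsup_{n\to\infty}\V(|W_n|\ge2a)\le\tV(|W|>a),\qquad a>0.
\end{equation}

\section{Characteristic sets and a maximal inequality}\label{sec2}

For a random variable $X$ and $w\in\mathbb C$, put
$p_X(w)=\E[\re(we^{iX})]$. The function $p_X$ is sub-linear and $1$-Lipschitz
on the plane. We call
$$K(X)=\{z\in\mathbb C:\ \re(wz)\le p_X(w)\text{ for all }w\in\mathbb C\}$$
the {\em characteristic set} of $X$. It is a compact subset of the closed unit
disc, and depends only on the distribution of $X$. Since a sub-linear function
on $\R^2$ is the maximum of its linear minorants,
\begin{equation}\label{supp}
p_X(w)=\max_{z\in K(X)}\re(wz);\quad\text{in particular,}\quad
\E[1-\cos X]=\max_{z\in K(X)}(1-\re z).
\end{equation}
It follows that
\begin{equation}\label{rad}
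r(X):=\max_{z\in K(X)}|z-1|=\max_{|w|=1}\E\big[\re\big(w(e^{iX}-1)\big)\big].
\end{equation}
We shall use the elementary bounds
\begin{align}
1-\cos u&\le\tfrac18+2I\{|u|>\tfrac12\},&&u\in\R,\label{cos1}\\
|u-\sin u|&\le u^2/3\le1-\cos u,&&|u|\le2.\label{cos2}
\end{align}

The first lemma replaces the product rule for characteristic functions.

\begin{lemma}\label{lemprod}
If $Y$ is independent of $X$ and $z\in K(Y)$, then
$p_X(wz)\le p_{X+Y}(w)$ for all $w$. Consequently,
$z_{m+1}\cdots z_n\in K(S_n-S_m)$ for any choice of $z_k\in K(X_k)$.
\end{lemma}
{\bf Proof.} By independence and the definition of $K(Y)$,
$$p_{X+Y}(w)=\E\big[p_Y(we^{iX})\big]\ge\E\big[\re(wze^{iX})\big]=p_X(wz).$$
For $z'\in K(X)$ the right side is at least $\re(wzz')$, so $zz'\in K(X+Y)$.
The last assertion follows by induction. $\Box$

\medskip
The second lemma recovers means and variances from the characteristic set.

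\begin{lemma}\label{lemmom}
If $|D|\le2$, then $\E[D^2]\le3r(D)$ and $|\E[\pm D]|\le2r(D)$.
\end{lemma}
{\bf Proof.} By (\ref{supp}), $\E[1-\cos D]$ and $|\E[\pm\sin D]|$ are at most
$r(D)$. Apply (\ref{cos2}). $\Box$

\medskip
The third lemma is of L\'evy--Ottaviani type. As in
\cite[Lemma 2.1]{Zhang19}, the proof smooths the classical decomposition
according to the first passage time.

\begin{lemma}\label{lemmax}
Let $a>0$ and suppose that $\V(|S_n-S_k|>a)\le\alpha$ for $0\le k\le n$. Then
\begin{equation}\label{max}
\V\Big(\max_{k\le n}|S_k|\ge8a\Big)\le2\alpha.
\end{equation}
If $\alpha\le1/4$, then also
\begin{equation}\label{jump}
\sum_{k=1}^n\E\Big[g\Big(\frac{X_k}{16a}\Big)\Big]\le4\alpha.
\end{equation}
\end{lemma}
{\bf Proof.} By scaling, let $a=1$. Put $H_k=\max_{0\le j\le k}g(S_j/4)$ and
$\Delta_k=H_k-H_{k-1}\ge0$. If $\Delta_k>0$, then $|S_k|>4$, and so
$g(S_n)+g(S_n-S_k)\ge1$. As $\sum_{k\le n}\Delta_k=H_n\le1$,
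$$H_n\le g(S_n)+\alpha+\sum_{k=1}^n\Delta_k\big(g(S_n-S_k)-\alpha\big).$$
By independence, each term of the sum has non-positive expectation. Hence
$\E[H_n]\le2\alpha$, which gives (\ref{max}).

Let $q_k=\E[g(X_k/16)]$. If $g(X_k/16)>0$ for some $k\le n$, then
$\max_{j\le n}|S_j|\ge8$. Integrating out $X_n,\dots,X_1$ in turn and using
(\ref{max}), we get
$$1-\prod_{k=1}^n(1-q_k)=\E\Big[1-\prod_{k=1}^n\big(1-g(X_k/16)\big)\Big]
\le2\alpha.$$
Thus $\sum q_k\le-\log(1-2\alpha)\le4\alpha$. $\Box$

\section{Convergence of the infinite series}\label{sec3}

We say that $S_n\to S$ {\em in capacity} if $\V(|S_n-S|\ge\epsilon)\to0$ for
all $\epsilon>0$, and {\em almost surely} if $\V(S_n\not\to S)=0$. We say that
$S_n$ is {\em Cauchy in capacity} if $\V(|S_n-S_m|\ge\epsilon)\to0$ as
$m,n\to\infty$ for all $\epsilon>0$. Here $S$ is a real measurable function,
not necessarily in $\mathscr H$. The following three theorems are due to Zhang
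\cite{Zhang19}.

\begin{theorem}\label{th1}
{\rm(i)} If $\V$ is countably sub-additive and $S_n\to S$ in capacity, then
$S_n\to S$ almost surely.

{\rm(ii)} If $\V$ is continuous and $S_n\to S$ almost surely, then $S_n\to S$
in capacity.
\end{theorem}

\begin{theorem}\label{th2}
{\rm(i)} If $S_n\to S$ in capacity and $S$ is tight, then
$\E[\varphi(S_n)]\to\E[\varphi(S)]$ for all $\varphi\in C_b$.

{\rm(ii)} If $\widetilde S$ is tight and
$\E[\varphi(S_n)]\to\tE[\varphi(\widetilde S)]$ for all $\varphi\in C_b$, then
$S_n$ is Cauchy in capacity. If in addition $\V$ is countably sub-additive,
then $S_n$ converges in capacity and almost surely to a tight random variable.
\end{theorem}

\begin{theorem}\label{th3}
For $c>0$, consider the conditions
\begin{description}
\item[\rm(S1)] $\sum_n\V(|X_n|>c)<\infty$;
\item[\rm(S2)] $\sum_n\E[X_n^{(c)}]$ and $\sum_n\E[-X_n^{(c)}]$ converge;
\item[\rm(S3)] $\sum_n\E\big[(X_n^{(c)}-\E[X_n^{(c)}])^2\big]<\infty$ or
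$\sum_n\E\big[(X_n^{(c)}+\E[-X_n^{(c)}])^2\big]<\infty$.
\end{description}
If they hold for some $c$, then $S_n$ is Cauchy in capacity. If $S_n$ is Cauchy
in capacity, then they hold for every $c$, and both series in {\rm(S3)}
converge.
\end{theorem}

The assertions about almost sure convergence come from the usual subsequence
argument, which we isolate in a lemma. Together with Theorems \ref{th1}(ii) and
\ref{th3}, it also gives the almost sure form of the three series theorem
\cite[Corollary 3.1]{Zhang19}.

\begin{lemma}\label{lemas}
If $\V$ is countably sub-additive and $S_n$ is Cauchy in capacity, then $S_n$
converges to some $S'$ both in capacity and almost surely.
\end{lemma}
{\bf Proof.} Take $n_1<n_2<\cdots$ with $\V(|S_n-S_m|>2^{-j})\le2^{-j}$ for
$m,n\ge n_j$. By (\ref{max}), the decreasing sets
$$B_j=\bigcup_{l\ge j}\Big\{\max_{n_l\le n\le n_{l+1}}|S_n-S_{n_l}|
\ge8\cdot2^{-l}\Big\}$$
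satisfy $\V(B_j)\le4\cdot2^{-j}$. Outside $B_j$ we have
$|S_n-S_m|\le32\cdot2^{-j}$ for all $m,n\ge n_j$. So we may take
$S'=\lim S_n$ outside $\bigcap_jB_j$, and $S'=0$ on that set. $\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{th1}.} (i) The sequence is Cauchy in capacity. With
$S'$ as in Lemma \ref{lemas}, both $S$ and $S'$ are limits in capacity. Hence
$\V(|S-S'|\ge1/j)=0$ for all $j$, and so $\V(S\ne S')=0$.

(ii) The sets $\bigcup_{k\ge n}\{|S_k-S|\ge\epsilon\}$ decrease to a subset of
$\{S_n\not\to S\}$, so their capacities tend to zero. $\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{th2}.} (i) Given $a,\epsilon>0$, take $\delta>0$
such that $|\varphi(x)-\varphi(y)|\le\epsilon$ when $|y|\le a$ and
$|x-y|<\delta$. Then
$$\E\big[|\varphi(S_n)-\varphi(S)|\big]\le\epsilon+
2\|\varphi\|\big(\V(|S|>a)+\V(|S_n-S|\ge\delta)\big).$$
Let $n\to\infty$, and then $a\to\infty$ and $\epsilon\to0$.

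(ii) Write $\tau(a)=\tV(|\widetilde S|>a)$. Fix $a>0$ with $\tau(a)\le1/4$, and
put $t=1/(2a)$ and $p(w)=\tE[\re(we^{it\widetilde S})]$. Then
$p_{tS_n}\to p$ pointwise, and $p(-1)<0$ by (\ref{cos1}). For $m<n$, use
(\ref{supp}) to choose $z_{mn}\in K(t(S_n-S_m))$ with
$$1-\re z_{mn}=\E[1-\cos t(S_n-S_m)].$$
Let $z$ be any limit point of $z_{mn}$ as $n>m\to\infty$. By Lemma
\ref{lemprod}, $p_{tS_m}(wz_{mn})\le p_{tS_n}(w)$. These functions are
$1$-Lipschitz, so in the limit $p(wz)\le p(w)$ for all $w$. Hence
$p(-z^j)\le p(-1)$ for all $j\ge0$, and
$$-\Big|\sum_{j=0}^{N-1}z^j\Big|\le p\Big(-\sum_{j=0}^{N-1}z^j\Big)
\le Np(-1)\to-\infty.$$
Since $|z|\le1$, the geometric sums can be unbounded only if $z=1$. Therefore
$z_{mn}\to1$. By (\ref{cos2}),
$$\V(|S_n-S_m|\ge\epsilon)\le\V(|S_n-S_m|>4a)
+\frac{3(1-\re z_{mn})}{(t\epsilon)^2}.$$
By (\ref{tail}), the upper limit of the right side is at most $2\tau(a)$.
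Letting $a\to\infty$ shows that $S_n$ is Cauchy in capacity. If $\V$ is
countably sub-additive, Lemma \ref{lemas} provides the limit $S'$. It is tight,
because $\V(|S'|>3a)\le\limsup_n\V(|S_n|\ge2a)\le\tau(a)$. $\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{th3}.} By scaling, let $c=1$. Put $Y_k=X_k^{(1)}$
and $T_n=Y_1+\dots+Y_n$. Since
$\V(S_n-S_m\ne T_n-T_m)\le\sum_{m<k\le n}\V(|X_k|>1)$, under (S1) the sequence
$S_n$ is Cauchy in capacity if and only if $T_n$ is.

{\em Sufficiency.} Changing all signs if necessary, assume that the first
series in (S3) converges. Let $D_k=Y_k-\E[Y_k]$. Then $\E[D_k]=0$, and the
numbers $\delta_k=\E[-D_k]\ge0$ are summable by (S2). The function
$f(x)=x^2/(1+x^2)$ has $|f'|\le1$ and $f''\le2$, so Taylor's formula gives
$\E[f(x+D_k)]\le f(x)+\delta_k+\E[D_k^2]$. By independence,
$$\E\big[f(D_{m+1}+\dots+D_n)\big]\le\sum_{k=m+1}^n\big(\delta_k+\E[D_k^2]\big)
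\to0\quad\text{as }n>m\to\infty.$$
So the partial sums of $D_k$ are Cauchy in capacity, and by (S2) so is $T_n$.

{\em Necessity.} For large $m$, (\ref{jump}) applies to $X_{m+1},\dots,X_n$
with $a=1/32$ and $\alpha=1/4$. It gives $\sum_{k>m}\V(|X_k|\ge1)\le1$, which
proves (S1). Hence $T_n$ is Cauchy in capacity. For any choice of
$z_k\in K(Y_k)$, Lemma \ref{lemprod} and (\ref{rad}) give
$$|z_{m+1}\cdots z_n-1|\le\E\big[|e^{i(T_n-T_m)}-1|\big]\to0
\quad\text{as }n>m\to\infty.$$
Also $\re z_k\ge\cos1$ by (\ref{supp}), so $z_k\ne0$ and $|\arg z_k|\le1$. For
large $m$ all these products lie in the right half-plane, so their principal
logarithms are $\sum_{m<k\le n}\log z_k$. Thus $\sum\log z_k$ converges, and
\begin{equation}\label{choice}
\sum_k(1-|z_k|)\ \text{ and }\ \sum_k\arg z_k\ \text{ converge for every
choice of }z_k\in K(Y_k).
\end{equation}
Fix one choice, put $\theta_k=\arg z_k$, and let $w_k$ be a point of $K(Y_k)$
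farthest from $e^{i\theta_k}$. Apply (\ref{choice}) to the point of
$\{z_k,w_k\}$ with the larger argument, and then to the one with the smaller
argument. Subtracting gives $\sum|\arg w_k-\theta_k|<\infty$. The variables
$U_k=Y_k-\theta_k$ satisfy $|U_k|\le2$ and $K(U_k)=e^{-i\theta_k}K(Y_k)$, so
$$\sum_kr(U_k)=\sum_k|w_k-e^{i\theta_k}|
\le\sum_k\big(1-|w_k|+|\arg w_k-\theta_k|\big)<\infty.$$
By Lemma \ref{lemmom}, $\sum\E[U_k^2]$ and $\sum|\E[\pm U_k]|$ are finite. Now
(S2) and both parts of (S3) follow from the convergence of $\sum\theta_k$ and
$$\E[\pm Y_k]=\pm\theta_k+\E[\pm U_k],\qquad
\E\big[(\pm Y_k-\E[\pm Y_k])^2\big]\le2\E[U_k^2]+2\big(\E[\pm U_k]\big)^2.
\quad\Box$$

\section{The central limit theorem}\label{sec4}

We begin with the limit distribution. Let
$0\le\underline\sigma^2\le\overline\sigma^2<\infty$ and
$G(\alpha)=\frac12(\overline\sigma^2\alpha^+-\underline\sigma^2\alpha^-)$.

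\begin{definition}[Peng {\cite[Chapter II]{Peng10}}]
A random variable $\xi$ is G-normal, written
$\xi\sim N(0,[\underline\sigma^2,\overline\sigma^2])$, if it has finite moments
of all orders, $\tE[\pm\xi]=0$, $\tE[\xi^2]=\overline\sigma^2$,
$-\tE[-\xi^2]=\underline\sigma^2$, and, for an independent copy $\xi'$ of
$\xi$,
\begin{equation}\label{stable}
\alpha\xi+\beta\xi'\overset d=\sqrt{\alpha^2+\beta^2}\,\xi,\qquad
\alpha,\beta\ge0.
\end{equation}
\end{definition}

This is the distribution for which $\tE[\varphi(x+\sqrt t\,\xi)]$ is the
viscosity solution of $\partial_tu=G(\partial_{xx}^2u)$ with initial value
$\varphi$; see \cite{Peng10}. We shall not use the equation.

\begin{theorem}[Zhang \cite{Zhang19}]\label{thclt}
Let $\{X_n;n\ge1\}$ be independent and identically distributed. Suppose that
\begin{description}
\item[\rm(i)] $\overline\sigma^2:=\lim_{c\to\infty}\E[X_1^2\wedge c]<\infty$;
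\item[\rm(ii)] $x^2\V(|X_1|\ge x)\to0$ as $x\to\infty$;
\item[\rm(iii)] $\E[X_1^{(c)}]\to0$ and $\E[-X_1^{(c)}]\to0$ as $c\to\infty$.
\end{description}
Put $\underline\sigma^2=\lim_{c\to\infty}\cE[X_1^2\wedge c]$ and let
$\xi\sim N(0,[\underline\sigma^2,\overline\sigma^2])$. Then, for all
$\varphi\in C_b$,
\begin{equation}\label{clt}
\E\big[\varphi(S_n/\sqrt n)\big]\to\tE[\varphi(\xi)].
\end{equation}
Conversely, let $\xi$ be any random variable with $x^2\tV(|\xi|\ge x)\to0$ as
$x\to\infty$. If (\ref{clt}) holds for all $\varphi\in C_b^1$, then
{\rm(i)--(iii)} hold and
$\xi\overset d=N(0,[\underline\sigma^2,\overline\sigma^2])$.
\end{theorem}

For the sufficient part we need a one-step expansion. Let $\mathcal C_M$ be the
set of $f\in C^3(\R)$ such that $f,f',f'',f'''$ are bounded in absolute value
by $M$.

\begin{lemma}\label{lemtaylor}
If $X$ satisfies {\rm(i)--(iii)}, then for each $M$,
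$$n\big(\E[f(x+X/\sqrt n)]-f(x)\big)\to G(f''(x))
\quad\text{uniformly in }x\in\R\text{ and }f\in\mathcal C_M.$$
\end{lemma}
{\bf Proof.} For $d>c$ and $\lambda>0$,
$$c|X^{(d)}-X^{(c)}|\le c|X^{(d)}|I\{|X|>c\}
\le\lambda(X^2\wedge d^2)+\lambda^{-1}c^2I\{|X|>c\}.$$
Take expectations and let $d\to\infty$, $c\to\infty$ and $\lambda\to0$, in this
order. By (i)--(iii) we get $c\,\E[\pm X^{(c)}]\to0$. Now fix $\epsilon>0$ and
put $Y=X^{(\epsilon\sqrt n)}$. By Taylor's formula,
$$n\big(f(x+X/\sqrt n)-f(x)\big)=\tfrac12f''(x)Y^2+\sqrt nf'(x)Y+R,$$
where $|R|\le M\epsilon Y^2+2MnI\{|X|>\epsilon\sqrt n\}$. The first term has
expectation $\frac12\big(f''(x)^+\E[Y^2]-f''(x)^-\cE[Y^2]\big)$, which tends to
$G(f''(x))$ uniformly. Adding the other two terms changes the expectation by at
most
$$M\sqrt n\max_\pm|\E[\pm Y]|+M\epsilon\overline\sigma^2
+2Mn\V(|X|>\epsilon\sqrt n).$$
This tends to $M\epsilon\overline\sigma^2$, and $\epsilon$ is arbitrary. $\Box$

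\bigskip\noindent
{\bf Proof of Theorem \ref{thclt}.} {\em Sufficiency.} For each $n$, define two
operators on $C_{b,Lip}$ by
$$Af(x)=\E[f(x+X_1/\sqrt n)],\qquad Bf(x)=\tE[f(x+\xi/\sqrt n)].$$
Both are monotone and sub-linear, commute with translations and with the
addition of constants, and increase neither the norm nor the Lipschitz
constant. Let $\varphi\in C_{b,Lip}$ have Lipschitz constant $L$. By
independence and (\ref{stable}),
$$A^n\varphi(0)=\E[\varphi(S_n/\sqrt n)],\qquad
B^n\varphi(0)=\tE[\varphi(\xi)].$$
Let $\rho$ be a smooth probability density supported in $[-\delta,\delta]$. For
$f\in C_{b,Lip}$ the convolution $\rho*f$ is a uniform limit of convex
combinations of translates of $f$, so sub-linearity gives
$B(\rho*f)\le\rho*Bf$.

The functions $v_k=\rho*B^k\varphi$ lie in $\mathcal C_M$, where
$M=\|\varphi\|\max_{0\le j\le3}\int|\rho^{(j)}|$ depends on neither $k$ nor
$n$. Since $\tE[|\xi|^3]<\infty$, the variable $\xi$ also satisfies (i)--(iii),
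with the same $\underline\sigma^2$ and $\overline\sigma^2$. So Lemma
\ref{lemtaylor} shows that
$\epsilon_n:=n\sup_{f\in\mathcal C_M}\|Af-Bf\|\to0$, and we have
$$Av_k\le Bv_k+\epsilon_n/n\le v_{k+1}+\epsilon_n/n.$$
Iteration gives $A^nv_0\le v_n+\epsilon_n$. As $\|v_k-B^k\varphi\|\le L\delta$,
$$A^n\varphi\le B^n\varphi+2L\delta+\epsilon_n.$$
The same argument applies with $A$ and $B$ interchanged. Letting $n\to\infty$
and then $\delta\to0$ proves (\ref{clt}) for $\varphi\in C_{b,Lip}$.

For $\varphi\in C_b$, take $\psi\in C_{b,Lip}$ with $\|\psi\|\le\|\varphi\|$
and $|\varphi-\psi|\le1/a$ on $[-2a,2a]$. By (\ref{tail}), the two sides of
(\ref{clt}) differ in the upper limit by at most
$2/a+4\|\varphi\|\tV(|\xi|>a)$. Let $a\to\infty$.

{\em Necessity.} Write $\tau(a)=\tV(|\xi|>a)$. Take $a>0$ with $\tau(a)<1/16$
and put
$$\alpha_n=\max_{n\le j,k\le2n}\V\big(|S_k-S_j|>6a\sqrt n\big).$$
Since $3\sqrt n\ge2\sqrt k$ for $k\le2n$, (\ref{tail}) gives
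$\limsup\alpha_n\le2\tau(a)<1/8$. For large $n$, applying (\ref{jump}) to
$X_{n+1},\dots,X_{2n}$ yields $n\V(|X_1|\ge192a\sqrt n)\le4\alpha_n$. By
monotonicity,
$$\limsup_{x\to\infty}x^2\V(|X_1|\ge x)\le8\cdot192^2a^2\tau(a).$$
Letting $a\to\infty$ proves (ii).

Now keep $a$ fixed. For large $c$ let $n=\lfloor c^2/(12a)^2\rfloor$, so that
$6a\sqrt n\le c/2$, and let $z\in K(X_1/c)$. By Lemma \ref{lemprod},
$z^k\in K((S_{n+k}-S_n)/c)$. Hence (\ref{supp}) and (\ref{cos1}) give
$1-\re z^k\le1/8+2\alpha_n\le1/2$ for $0\le k\le n$. Therefore
$$\frac n2|1-z|\le|1-z|\,\Big|\sum_{k=0}^{n-1}z^k\Big|=|1-z^n|\le2.$$
Thus $r(X_1/c)\le4/n$. By (\ref{rad}) and (ii),
$$r\big(X_1^{(c)}/c\big)\le4/n+2\V(|X_1|>c)=O(c^{-2}).$$
Lemma \ref{lemmom} now gives $\E[X_1^2\wedge c^2]=O(1)$ and
$\E[\pm X_1^{(c)}]=O(1/c)$, which prove (i) and (iii). By the sufficient part,
$\tE[\varphi(\xi)]$ equals the G-normal expectation of $\varphi$ for all
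$\varphi\in C_b^1$. By uniform approximation the same holds for all
$\varphi\in C_{b,Lip}$. $\Box$

\begin{remark}\rm
Conjecture C1 in \cite[Remark 4.1]{Zhang19} states that the converse part of
Theorem \ref{thclt} holds for every tight $\xi$. Zhang suspected that it might
fail. It does, even when $x^2\tV(|\xi|\ge x)$ is bounded. Let
$$Q_tf(x)=\sup_\mu\int f(x+y)\,\mu(dy),$$
where $\mu$ runs over the finitely supported probability laws with mean zero
and variance at most $t$. Let $X_1,X_2,\dots$ be the coordinates on
$\R^{\mathbb N}$. Define $\E[\varphi(X_1,\dots,X_n)]$ by applying the
functional $f\mapsto Q_1f(0)$ to $x_n,\dots,x_1$ in turn. The sequence is then
independent and identically distributed, and
$u_n(\varphi):=\E[\varphi(S_n/\sqrt n)]=Q_{1/n}^n\varphi(0)$.

We have $f\le Q_tf$, and $Q_sQ_tf\le Q_{s+t}f$ because the variances of
martingale differences add. By scaling,
$\|Q_sf-Q_tf\|\le L|\sqrt s-\sqrt t|$ if $f$ is $L$-Lipschitz. For
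$\varphi\in C_{b,Lip}$, fixed $m$ and $q=\lceil n/m\rceil$, it follows that
$$u_n(\varphi)\le Q_{1/n}^{mq}\varphi(0)\le Q_{q/n}^m\varphi(0)\to
u_m(\varphi)\quad\text{as }n\to\infty.$$
Hence $u_n(\varphi)$ converges to $\inf_mu_m(\varphi)$. So (\ref{clt}) holds on
$C_{b,Lip}$ for $\xi(x)=x$ on the space $(\R,C_{l,Lip},\tE)$, where
$\tE[\varphi]=\limsup_nu_n(\varphi)$. Moreover $\tE[\xi^2]=1$, so
$x^2\tV(|\xi|\ge x)\le1$. On the other hand, for $x\ge1$ consider the familiar
three-point law with mass $1/(8x^2)$ at each of $\pm2x$ and the rest at $0$. It
shows that $x^2\V(|X_1|\ge x)\ge x^2\E[g(X_1/x)]\ge1/4$. Thus (ii) fails.
\end{remark}

\end{document}
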